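# Epstein's Weingarten surfaces from one Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein constructed surfaces in $\mathbb H^3$ that satisfy $(1-\alpha)K=\alpha(2-H)$ and are asymptotic to the boundary of a given simply connected domain. He also gave conditions under which they are immersed or embedded. We prove his theorem in four short steps, using calculus, the area theorem and Koebe's one-quarter theorem. In a separate section we strengthen it: for $-1<\alpha<0$, the surface is embedded whenever it is immersed.

## 1. Statements and earlier work

Let $\mathbb H^3=\{(x,h):x\in\mathbb C,\ h>0\}$, with metric $(|dx|^2+dh^2)/h^2$. For a surface with principal curvatures $k_\pm$, put $K=k_+k_--1$ and $H=k_++k_-$.

Let $\Omega\subset\widehat{\mathbb C}$ be a simply connected domain that omits more than one point, and let $g:\mathbb D\to\Omega$ be a Riemann map. Define
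$$
R(g(z))=(1-|z|^2)\,|g'(z)|,\qquad s(g(z))=\tfrac14(1-|z|^2)^2\,|S_g(z)|,
$$
where $S_g=(g''/g')'-\frac12(g''/g')^2$. Neither function depends on the choice of $g$. The hyperbolic metric of $\Omega$ is $2|dw|/R(w)$, and $s$ is the Möbius invariant written $|\mathcal S_\Omega|/\mu_\Omega$ in [Ep].

Write $\alpha=-c^2$ with $c>0$. At each $w\in\Omega$, place the horosphere of Euclidean diameter $cR(w)$. Epstein's $\alpha$-Weingarten surface is the envelope $E_c:\Omega\to\mathbb H^3$ of these horospheres, oriented by the normal pointing into them. It is given explicitly by (2) below.

**Theorem 1** (Epstein [Ep, Theorem 7.5, with Propositions 5.3 and 7.1]). *The map $E_c$ is proper and has asymptotic boundary $\partial\Omega$. Wherever it is an immersion, it satisfies $(1-\alpha)K=\alpha(2-H)$. Moreover:*

* **(a)** *If $s\le\frac12$ on $\Omega$, then $E_c$ is an embedding for all $\alpha<0$.*
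* **(b)** *If $s\le1$ on $\Omega$, then $E_c$ is an immersion for $-1<\alpha<0$.*
* **(c)** *For every $\Omega$, the map $E_c$ is an immersion for $-\frac12<\alpha<0$.*

Epstein assumes strict bounds on $s$ in (a) and (b).

**Theorem 2.** *If $-1<\alpha<0$ and $E_c$ is an immersion, then it is an embedding. In particular, the surfaces in* (b) *and* (c) *are embedded.*

### Earlier proofs

Epstein computes the fundamental forms of a general envelope in the ball model. He derives evolution equations for parallel surfaces, proves that $K\,dA$ is invariant, and passes to the limit at infinity. For (a), he proves that a complete surface with $|k_\pm|\le1$ has no self-intersections.

Later treatments shorten the local theory by adding structure.

* Anderson [An] and Dumas [Du] use Möbius frames.
* Gálvez, Martínez and Milán [GMM] develop a Weierstrass-type representation and apply it to the Plateau problem at infinity.
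* Bridgeman and Bromberg [BB], following Krasnov and Schlenker [KS], give a self-contained development from the Osgood–Stowe differential, dual Gauss–Codazzi equations and Bonnet's theorem.

For arbitrary $\Omega$, the surface is also known to be locally convex when $-\frac14<\alpha<0$ [BBB, §2.1].

### What is new

The proof of Theorem 1 in §2 reduces the geometry to two facts about the scalar function $R$, after a normalization at one point. Its quadratic Taylor polynomial gives the curvature equation and the exact singular set. The inequality $R\le1$ gives embeddedness. No frames, structure equations, parallel flow, completeness or geodesics on the surface are needed.

Theorem 2 is, to my knowledge, new. It is proved in §3 and is not used for Theorem 1.

Several ingredients are known, and are rederived here.

* The description by visual metrics and formula (2) are standard [BBB, BBVW].
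* Normalizing by an osculating Möbius map is an idea of Thurston, used in [An].
* The inequality $R\le1$ is a classical Sturm comparison [GP, CO].
* Chuaqui, Duren and Osgood [CDO] use a related convexity argument to show that certain circles normal to a surface are disjoint.

We quote two textbook facts [Dur, Chapter 2].

* **Area theorem.** If $G(z)=1/z+\sum_{n\ge0}a_nz^n$ is holomorphic and injective on $0<|z|<1$, then $\sum n|a_n|^2\le1$.
* **Koebe's theorem.** If $\Omega\subset\mathbb C$, then $R(w)\le4\operatorname{dist}(w,\partial\Omega)$.

## 2. Proof of Theorem 1

### Step 1. The envelope and its boundary

For $p=(x,h)\in\mathbb H^3$ and $w\in\Omega$, put
$$
F(p,w)=\frac{h^2+|w-x|^2}{h\,R(w)}.\tag{1}
$$
This is the ratio of the hyperbolic metric of $\Omega$ to $2h|dw|/(h^2+|w-x|^2)$, the round metric of the sphere as seen from $p$. So $F$ is unchanged when one Möbius map is applied to $p$, $w$ and $\Omega$ together. In particular, $F$ is also smooth at $w=\infty$ if $\infty\in\Omega$.

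The horosphere at $w$ is $\{p:F(p,w)=c\}$. (In the notation of [Ep] it is $H(w,\rho_\Omega(w)-\log c)$, because $\log F(\cdot,w)$ is a Busemann function equal to $\rho_\Omega(w)$ at the centre of the ball model.)

The envelope equations $F=c$ and $\nabla_wF=0$ read
$$
h^2+|w-x|^2=chR,\qquad 2(w-x)=ch\nabla R .
$$
Their unique solution $E_c(w)=(x,h)$ is
$$
h=\frac{cR}{1+\frac14c^2|\nabla R|^2},\qquad x=w-\tfrac12ch\,\nabla R.\tag{2}
$$
By uniqueness, the construction commutes with Möbius maps.

Differentiating $F(E_c(w),w)=c$ and using $\nabla_wF=0$ shows that $dE_c$ is tangent to the horosphere. The Euclidean unit normal therefore points to the centre $(w,cR/2)$ of that sphere:
$$
\nu=\Big(\frac{h\nabla R}{R},\ 1-\frac{2h}{cR}\Big).\tag{3}
$$

Given $\xi\in\partial\Omega$, use a Möbius map to arrange that $\xi\ne\infty$ and $\infty\notin\Omega$. Since $E_c(w)$ lies on the horosphere at $w$, Koebe's theorem gives
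$$
|E_c(w)-(w,0)|\le cR(w)\le4c\,|w-\xi| .
$$
Thus $E_c$ extends continuously to $\overline\Omega$ by the identity on $\partial\Omega$. Hence it is proper, and its asymptotic boundary is exactly $\partial\Omega$.

### Step 2. The Taylor expansion

Fix any point of $\Omega$, and choose $g$ so that this point is $g(0)$. After applying a Möbius map to $\Omega$ and a rotation to $\mathbb D$, we have
$$
g(z)=z+az^3+\cdots,\qquad a\ge0 .
$$
We call this *normalizing* at the point. The point is now $w=0$, and there $s=\frac32a$.

Since $z=w+O(|w|^3)$ and $|g'(z)|=1+3a\operatorname{Re}z^2+O(|z|^3)$,
$$
R(w)=1-(1-2s)(\operatorname{Re}w)^2-(1+2s)(\operatorname{Im}w)^2+O(|w|^3),\qquad s=s(0).
$$
Put $b_\pm=c^2(1\pm2s)$, and let $B=\operatorname{diag}(b_-,b_+)$ act on $\mathbb C=\mathbb R^2$. Then $c^2\nabla R=-2Bw+O(|w|^2)$. Formulas (2) and (3) become
$$
E_c(w)=(w+Bw,\ c)+O(|w|^2),\qquad \nu(w)=\big(-\tfrac2cBw,\ -1\big)+O(|w|^2).\tag{4}
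$$

### Step 3. Immersion and curvature

By (4), $E_c$ is singular at the chosen point exactly when $1+b_-=0$. The point was arbitrary, so
$$
E_c\text{ is an immersion at }w\iff c^2\,(2s(w)-1)\ne1.\tag{5}
$$
This gives immersion in cases (a) and (b). The area theorem applied to $1/g=1/z-az+\cdots$ gives $a\le1$, which is Kraus's bound $s\le\frac32$. This proves (c).

At a regular point, (4) shows that the Euclidean principal curvatures are
$$
\kappa_\pm=\frac{2b_\pm}{c\,(1+b_\pm)}.\tag{6}
$$
The usual formula for a conformal change of metric gives the hyperbolic ones as $k=h\kappa+\nu_3$, where $\nu_3$ is the vertical component of $\nu$. Here $h=c$ and $\nu_3=-1$, so
$$
k_\pm=\frac{b_\pm-1}{b_\pm+1}.\tag{7}
$$
Since $b_++b_-=2c^2=-2\alpha$,
$$
K=\frac{-2(b_++b_-)}{(1+b_+)(1+b_-)}=\alpha(1-k_+)(1-k_-)=\alpha(K+2-H).
$$
This is the Weingarten equation.

### Step 4. Embedding in case (a)

Assume $s\le\frac12$ on $\Omega$, and normalize at any point. We claim that $g$ has no pole and that $R\le1$.

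By rotation, it suffices to check this along the radius $z=r\in[0,1)$. Put
$$
y=|g'(r)|^{-1/2},\qquad \varphi=\sqrt{1-r^2},\qquad P=\frac{g''}{2g'} .
$$
Up to the first pole, if there is one, we have $y'=-y\operatorname{Re}P$ and $P'=P^2+\frac12S_g$. Hence
$$
\frac{y''}{y}=(\operatorname{Im}P)^2-\tfrac12\operatorname{Re}S_g\ \ge\ -\frac1{(1-r^2)^2}=\frac{\varphi''}{\varphi}.
$$
So $y'\varphi-y\varphi'$ is nondecreasing, and it vanishes at $r=0$. Therefore $y/\varphi$ is nondecreasing, and $y\ge\varphi$. This excludes a pole, where $y$ would tend to $0$, and it gives $R=\varphi^2/y^2\le1$.

Now $E_c(0)=(0,c)$, and for every $w\ne0$ in $\Omega$,
$$
F(E_c(0),w)=\frac{c^2+|w|^2}{c\,R(w)}>c=F(E_c(w),w).\tag{8}
$$
Thus $E_c(w)\ne E_c(0)$. The point of normalization was arbitrary, so $E_c$ is injective. A proper injective immersion is an embedding. Theorem 1 is proved. $\blacksquare$

## 3. Proof of Theorem 2

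Let $c<1$. Consider the Möbius invariant function
$$
J_c(w,w')=F(E_c(w),w')\qquad\text{on }\Omega\times\Omega .
$$
It equals $c$ on the diagonal. As in (8), it suffices to show that $J_c>c$ off the diagonal. We use a two-point maximum principle, in the spirit of Andrews's noncollapsing argument [And].

**Lemma.** *Suppose that $w_0\ne w_1$, that $c^2(2s(w_0)-1)<1$, and that $J_c(w_0,w_1)\le c$. Then $(w_0,w_1)$ is not a local minimum of $J_c$.*

*Proof.* Suppose it is. Normalize at $w_0$, and put $\tau=1/(1+c^2)$.

We have $b_\pm>-1$. By (4), $E_c$ maps a neighbourhood of $0$ diffeomorphically onto a graph $h=h(x)$, with $h(0)=c$ and $\nabla h(0)=0$. The function $b/(1+b)$ is concave for $b>-1$, and the mean of $b_\pm$ is $c^2$. So (6) gives
$$
-\tfrac14\Delta\log h\,(0)=\frac{\kappa_++\kappa_-}{4c}=\frac1{2c^2}\Big(\frac{b_+}{1+b_+}+\frac{b_-}{1+b_-}\Big)\le\tau.\tag{9}
$$

If $w_1$ were finite, the function $x\mapsto F((x,h(x)),w_1)$ would have gradient $-2w_1/(cR(w_1))\ne0$ at $0$. Hence $w_1=\infty$.

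In the coordinate $\omega=1/w'$, formula (1) reads
$$
F((x,h),1/\omega)=\frac{h^2|\omega|^2+|1-x\omega|^2}{h\,\widetilde R(\omega)},
$$
where $2|d\omega|/\widetilde R$ is the hyperbolic metric of $1/\Omega$. This metric has curvature $-1$, so $-\frac14\Delta\log\widetilde R=\widetilde R^{-2}$. The hypothesis $J_c(0,\infty)\le c$ says that $\widetilde R(0)^{-1}\le c^2$.

Substitute $h=h(x)$ and $\omega=\tau\bar x$. The resulting function of $x$ has a local minimum at $0$. Its numerator is $1+(c^2\tau^2-2\tau)|x|^2+O(|x|^4)$. By (9), at $x=0$,
$$
\tfrac14\Delta\log F\ \le\ (c^2\tau^2-2\tau)+\tau+c^4\tau^2=(c^2-1)\tau<0 .
$$
This is impossible at a local minimum. $\square$

**The uniform case.** Suppose that $s\le m$ on $\Omega$, where $c^2(2m-1)<1$. This already covers (b), with $m=1$, and (c), with $m=\frac32$. To obtain a minimum, we let the domain vary.

Let $\mathcal G$ be the set of injective meromorphic maps $g(z)=z+O(z^3)$ on $\mathbb D$ with $\frac14(1-|z|^2)^2|S_g|\le m$. For $g\in\mathcal G$, write
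$$
G=1/g=1/z+\sum_{n\ge1}a_nz^n .
$$
The area theorem gives $|a_n|\le1$. By the theorems of Montel and Hurwitz, $\mathcal G$ is therefore compact under locally uniform convergence of $G-1/z$.

Let $j(g,z)$ denote $J_c(0,g(z))$, computed for the domain $g(\mathbb D)$. Since $E_c(0)=(0,c)$, formula (1) gives
$$
j(g,z)=\frac{|z|^2+c^2|zG(z)|^2}{c\,(1-|z|^2)\,|z^2G'(z)|}.
$$
This is continuous on $\mathcal G\times\mathbb D$, and $j(g,0)=c$. The Cauchy–Schwarz inequality and the area theorem give Löwner's estimate
$$
|z^2G'(z)|\le1+|z|^2\Big(\sum_{n\ge1}n|z|^{2n-2}\Big)^{1/2}=\frac1{1-|z|^2}.
$$
Hence $j(g,z)\ge|z|^2/c$, which exceeds $c$ when $|z|>c$. Since $c<1$, the function $j$ attains its minimum on $\mathcal G\times\mathbb D$.

Suppose that $j(g,z)\le c$ for some $g$ and some $z\ne0$. Then the minimum is at most $c$ and is attained at a pair $(g_*,z_*)$ with $z_*\ne0$. For any domain with $s\le m$, every value of $J_c$ is a value of $j$, as one sees by normalizing at the first point. So $(0,g_*(z_*))$ minimizes $J_c$ for the domain $g_*(\mathbb D)$. This contradicts the Lemma.

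Thus $j>c$ whenever $z\ne0$. Hence $J_c>c$ off the diagonal of $\Omega\times\Omega$.

**The general case.** Assume only that $E_c$ is an immersion. As in the remark after [Ep, Theorem 7.5], we note that
$$
s\le\tfrac12\ \text{ at some point of }\Omega.\tag{10}
$$
Otherwise $1/S_g$ would be holomorphic and nonzero on $\mathbb D$, with $|1/S_g|<\frac12(1-|z|^2)^2$, contrary to the maximum principle.

By (5), (10) and connectedness, $c^2(2s-1)<1$ throughout $\Omega$. The uniform case, with $m=\sup s$, then applies to every $c'<c$ and gives $J_{c'}\ge c'$. Letting $c'\uparrow c$ gives $J_c\ge c$. The Lemma excludes equality off the diagonal. $\blacksquare$

## 4. Remarks

**1. Curvatures and lines of curvature.** At $c=1$, formula (7) is Epstein's $k_\pm=s/(s\pm1)$. By (4), the principal directions are those in which $S_g\,dz^2$ is real. This recovers [Ep, Proposition 7.4 and Theorem 7.8] for $\alpha<0$.

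**2. Foliation.** In case (a), the map $(w,c)\mapsto E_c(w)$ is a diffeomorphism from $\Omega\times(0,\infty)$ onto $\mathbb H^3$; compare [Ep, Corollary 7.7] and [Ep2].

* It is onto. By Koebe's theorem, $F(p,\cdot)\to\infty$ at $\partial\Omega$, so $F(p,\cdot)$ has a critical point.
* It is injective. If $p=E_c(w)$, then (8) shows that $w$ is the unique minimum point of $F(p,\cdot)$ and that $c$ is the minimum value.
* It is a local diffeomorphism, by (4) and $\partial_cE_c(0)=(0,1)$.

**3. The range in (c) is sharp.** For $g(z)=z/(1-z^2)$ we have $s(0)=\frac32$. By (10), $s$ takes every value in $(\frac12,\frac32]$. By (5), $E_c$ has a singular point for every $\alpha\le-\frac12$.

**4. Simple connectivity is needed in (c).** Formulas (2)–(7) hold for any hyperbolic domain, with $g$ a universal covering map. The annulus covered by $g(z)=\big(\frac{1+z}{1-z}\big)^{i/c}$ has $s(g(0))=\frac12(1+c^{-2})$, so its surface $E_c$ is singular by (5). Thus no value of $\alpha<0$ works for all annuli, and the multiply connected extension stated in [Ep, Corollary 8.4] needs an additional hypothesis.

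## References

[An] C. G. Anderson, *Projective structures on Riemann surfaces and developing maps to $\mathbb H^3$ and $\mathbb{CP}^n$*, Ph.D. thesis, University of California, Berkeley, 1998.

[And] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012), 1413–1418.

[BB] M. Bridgeman and K. Bromberg, *Epstein surfaces, W-volume, and the Osgood–Stowe differential*, arXiv:2402.15065.

[BBB] M. Bridgeman, J. Brock and K. Bromberg, *Schwarzian derivatives, projective structures, and the Weil–Petersson gradient flow for renormalized volume*, arXiv:1704.06021.

[BBVW] M. Bridgeman, K. Bromberg, F. Vargas Pallete and Y. Wang, *Universal Liouville action as a renormalized volume and its gradient flow*, arXiv:2311.18767.

[CDO] M. Chuaqui, P. Duren and B. Osgood, *Quasiconformal extensions to space of Weierstrass–Enneper lifts*, arXiv:1304.4198.

[CO] M. Chuaqui and B. Osgood, *Sharp distortion theorems associated with the Schwarzian derivative*, J. London Math. Soc. (2) 48 (1993), 289–298.

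[Du] D. Dumas, *Holonomy limits of complex projective structures*, arXiv:1105.5102.

[Dur] P. L. Duren, *Univalent Functions*, Springer, 1983.

[Ep] C. L. Epstein, *Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space*, manuscript, 1984; arXiv:2401.12115.

[Ep2] C. L. Epstein, *The hyperbolic Gauss map and quasiconformal reflections*, J. Reine Angew. Math. 372 (1986), 96–135.

[GMM] J. A. Gálvez, A. Martínez and F. Milán, *Complete linear Weingarten surfaces of Bryant type. A Plateau problem at infinity*, Trans. Amer. Math. Soc. 356 (2004), 3405–3428.

[GP] F. W. Gehring and Ch. Pommerenke, *On the Nehari univalence criterion and quasicircles*, Comment. Math. Helv. 59 (1984), 226–242.

[KS] K. Krasnov and J.-M. Schlenker, *On the renormalized volume of hyperbolic 3-manifolds*, Comm. Math. Phys. 279 (2008), 637–668.
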